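\documentclass[11pt]{llncs}
\usepackage{amsfonts,amssymb,amsmath,enumerate}
\usepackage[letterpaper,margin=1in]{geometry}

\newcommand{\opt}{\operatorname{opt}}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\pagestyle{plain}

\title{Network Bargaining: The Approximation Threshold for Blocking Sets in Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A network bargaining game need not have a stable outcome. A \emph{blocking set} is a set of edges that may be left unstable so that the value of the game suffices for all other edges. K\"onemann, Larson and Steiner showed that a smallest blocking set in an $\omega$-sparse graph can be approximated within $8\omega+2$. We lower this ratio to $2\lceil 2\omega\rceil-2$, which is $4\omega-2$ when $2\omega$ is an integer. For every integer $2\omega\ge3$ we prove that the new ratio is optimal, assuming the Small Set Expansion Hypothesis and $\mathrm{NP}\not\subseteq\mathrm{BPP}$. We also show that any ratio below $2\omega$ yields a constant-factor approximation for the value of uniform sparsest cut, a task recently shown to be NP-hard. It follows that, in general graphs, neither blocking sets nor edge stabilizers can be approximated within a constant factor unless $\mathrm{P}=\mathrm{NP}$.
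\end{abstract}

\section{Introduction}

Nash~\cite{Na50} asked how two players should divide a unit of money when each of them has a fallback option. Kleinberg and Tardos~\cite{KT08} moved this question to a network. The players are now the vertices of a simple graph $G=(V,E)$, each edge is a deal worth one unit, and a player may close at most one deal. An outcome consists of a matching and a division of each matched edge's value between its ends. It is \emph{stable} if the payoffs satisfy $x_u+x_v\ge1$ for all $uv\in E$, so that no two neighbours would both profit from leaving their partners.

Let $\nu(G)$ be the size of a maximum matching, and let
\begin{equation}\label{lp}\tag{D}
 \nu_f(G)=\min\{\1^Tx \,:\, x_u+x_v\ge1\ \ \forall uv\in E,\ \ x\ge0\}.
\end{equation}
By duality, $\nu_f(G)$ is also the size of a maximum fractional matching. An optimal solution of \eqref{lp} with entries in $\{0,\frac12,1\}$ exists and can be found in polynomial time~\cite{NT75}. The game has a stable outcome exactly when $\nu_f(G)=\nu(G)$, that is, when the associated matching game has a non-empty core. Such a graph is called \emph{stable}.

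\subsection{Approximating blocking sets}

If $G$ is unstable, then every allocation of $\nu(G)$ leaves some edges with $x_u+x_v<1$, and one would like these to be few. A set $B\subseteq E$ is a \emph{blocking set} if some $x\ge0$ with $\1^Tx\le\nu(G)$ satisfies $x_u+x_v\ge1$ on $E\setminus B$. Equivalently, $\nu_f(G-B)\le\nu(G)$. We write $\opt(G)$ for the smallest size of a blocking set. Bir\'o, Kern and Paulusma~\cite{BKP12} proved that computing $\opt(G)$ is NP-hard.

A graph is \emph{$\omega$-sparse}, for $\omega\ge1$, if every vertex set $S$ induces at most $\omega|S|$ edges. K\"onemann, Larson and Steiner used iterative rounding to obtain the following result. We know of no better published ratio; see also the survey~\cite{BBJ23}.

\begin{theorem}[\cite{KLS12}]\label{thm:kls}
The minimum blocking set problem in $\omega$-sparse graphs has a polynomial-time $(8\omega+2)$-approximation algorithm.
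\end{theorem}

We first improve the ratio by more than a factor of two.

\begin{theorem}\label{thm:alg}
For every $\omega\ge1$, a blocking set of size at most $(2\lceil2\omega\rceil-2)\opt(G)$ in an $\omega$-sparse graph $G$ can be found in polynomial time.
\end{theorem}

This ratio is always below $4\omega$, and it equals $4\omega-2$ when $2\omega$ is an integer. For planar graphs, where Theorem~\ref{thm:kls} gives $26$, a variant of the algorithm gives $6+\eps$.

Our main result is that Theorem~\ref{thm:alg} cannot be improved, not even in its additive constant. It assumes the Small Set Expansion Hypothesis (SSEH) of Raghavendra and Steurer~\cite{RS10}, which is stated in Section~\ref{sec:sse}. Note that a graph of maximum degree $2\omega$ is $\omega$-sparse.

\begin{theorem}\label{thm:sse}
Let $2\omega\ge3$ be an integer and let $\eps>0$. If SSEH holds and $\mathrm{NP}\not\subseteq\mathrm{BPP}$, then no polynomial-time algorithm approximates minimum blocking sets within $4\omega-2-\eps$, even in graphs of maximum degree $2\omega$.
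\end{theorem}

SSEH can be avoided at the price of a factor smaller than two. For a graph on $n$ vertices with non-negative rational capacities, let $\Phi$ be the minimum, over non-empty proper vertex sets $S$, of the capacity of the cut at $S$ divided by $|S|(n-|S|)$. In \emph{$\kappa$-gap sparsest cut} we are given such a graph and a rational $\phi>0$, and must distinguish $\Phi\le\phi$ from $\Phi\ge\kappa\phi$. A recent preprint of OpenAI~\cite{OAI26} proves that this problem is NP-hard for every constant $\kappa$; see \cite[Lemma~3]{Bo26} for the gap formulation. We have not verified that proof, so we state our result as a reduction.

\begin{theorem}\label{thm:np}
Let $2\omega\ge3$ be an integer and let $\eps>0$. If minimum blocking sets in graphs of maximum degree $2\omega$ can be approximated within $2\omega-\eps$ in polynomial time, then $\kappa$-gap sparsest cut can be solved in polynomial time for some constant $\kappa$. By \cite{OAI26}, this implies $\mathrm{P}=\mathrm{NP}$.
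\end{theorem}

The closest work besides \cite{KLS12} is that of Bock et al.~\cite{BCK15} on \emph{stabilizers}, which are edge sets $F$ such that $G-F$ is stable. They gave an $O(\omega)$-approximation for smallest stabilizers and showed that this problem is as hard to approximate as vertex cover. Whether it has a constant-factor approximation was left open; Koh and Sanit\`a~\cite{KS20} restate the question and answer it negatively for edge-weighted graphs. In Section~\ref{sec:stab} we extend Theorem~\ref{thm:np} to give a negative answer for unweighted graphs.

Our algorithm is short. It follows an idea of Bock et al., who lower $\nu_f$ by $\frac12$ at a time by deleting edges at a vertex of small degree. Most of the work is in the lower bounds. There we use a gadget whose payoffs can be shifted so that one unit is saved for roughly each edge given up. We connect many gadgets so that such a shift is affordable only on a set with a small boundary. If there is no such set, the savings must instead come from tree-like parts of the graph, which is what the algorithm does.

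The tools for connecting the gadgets are known: the edge switching of Erd\H{o}s and Sachs~\cite{ES63}, the graphs of Margulis~\cite{Ma82}, ball growing~\cite{Aw85}, and random lifts. Kunisky and Yu~\cite{KY24} used lifts to give average-case evidence that expansion is hard to certify. Cartesian powers of the sparsest cut instances, followed by a replacement of vertices with well-connected graphs, were used by Bonnet~\cite{Bo26} for width parameters.

\section{Small blocking sets from low-degree vertices}\label{sec:alg}

Throughout this section, $D=\lceil2\omega\rceil\ge2$.

\begin{lemma}\label{lem:peel}
Given an $\omega$-sparse graph $F$ and an integer $0\le t\le|V(F)|$, we can efficiently find $t$ vertices that meet at most $(D-1)t+1$ edges.
\end{lemma}
\begin{proof}
We use induction on $t$; the case $t=0$ is trivial. If some vertex has degree at most $D-1$, pick it and apply induction to the rest of the graph. Otherwise $F$ is $D$-regular, since its average degree is at most $D$. If some component has at most $t$ vertices, pick all of them and apply induction; they meet $D/2\le D-1$ edges per vertex. In the remaining case, pick $t$ vertices that induce a connected subgraph. They meet at most $Dt-(t-1)$ edges. \qed
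\end{proof}

\begin{lemma}\label{lem:reduce}
Let $G$ be $\omega$-sparse, let $k$ be an integer with $\nu(G)\le k\le\nu_f(G)$, and let $t=2(\nu_f(G)-k)$. We can efficiently find a set $B$ of at most $(D-1)t+1$ edges with $\nu_f(G-B)\le k$.
\end{lemma}
\begin{proof}
Let $x$ be an optimal half-integral solution of \eqref{lp}, and let $A$, $H$ and $C$ be the sets of vertices of value $0$, $\frac12$ and $1$. All neighbours of $A$ lie in $C$. Every $C'\subseteq C$ has at least $|C'|$ neighbours in $A$, since otherwise giving value $\frac12$ to $C'$ and to these neighbours would improve $x$. By Hall's theorem, $|C|\le\nu(G)\le k$. As $\nu_f(G)=|C|+|H|/2$, we get $t\le|H|$.

Apply Lemma~\ref{lem:peel} to $G[H]$ and lower the $t$ chosen vertices to $0$. The new vector has total value $k$. It violates only the edges of $G[H]$ that meet a chosen vertex, and we let $B$ consist of these. \qed
\end{proof}

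\begin{proof}[of Theorem~\ref{thm:alg}]
Let $t=2(\nu_f(G)-\nu(G))$. If $t=0$, we return the empty set, so assume $t\ge1$. Deleting an edge lowers $\nu_f$ by $0$, $\frac12$ or $1$. Hence $\opt(G)\ge t/2$.

Suppose that $t\ge2$ and that some edge $e$ has $\nu_f(G-e)=\nu_f(G)-1$. Apply Lemma~\ref{lem:reduce} to $G-e$ with $k=\nu(G)$, and add $e$ to the result. This is a blocking set of size at most $(D-1)(t-2)+2\le(D-1)t\le(2D-2)\opt(G)$.

Otherwise either $t=1$, or the first edge deleted from $G$ lowers $\nu_f$ by at most $\frac12$. In both cases $\opt(G)\ge(t+1)/2$. Lemma~\ref{lem:reduce} with $k=\nu(G)$ gives a blocking set of size at most $(D-1)(t+1)\le(2D-2)\opt(G)$. \qed
\end{proof}

If $G$ is \emph{$d$-degenerate}, meaning that every non-empty subgraph has a vertex of degree at most $d$, then we can always pick such a vertex and obtain the ratio $2d$. In planar graphs we can do better by picking whole regions.

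\begin{proposition}
For every $\eps>0$, minimum blocking sets in planar graphs can be approximated within $6+\eps$ in polynomial time.
\end{proposition}
\begin{proof}
Fix a small $\gamma>0$. By Lipton and Tarjan~\cite{LT80}, there is a constant $c$ such that in any planar graph we can efficiently delete at most a $\gamma$ fraction of the vertices and leave components with at most $c$ vertices each. No edge meets two of these components, so one of them meets at most $3/(1-\gamma)$ edges per vertex.

With $t$ and $H$ as above, remove such components from $G[H]$ one after another until at least $t$ vertices have been removed. Lowering these vertices to $0$ gives a blocking set of size at most $3(t+c)/(1-\gamma)$. If $t\ge c/\gamma$, this is at most $6\frac{1+\gamma}{1-\gamma}\opt(G)$. Otherwise $\opt(G)$ is bounded by a constant, and we use exhaustive search. \qed
\end{proof}

\section{Lower bounds in graphs of bounded degree}

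From now on $D=2\omega\ge3$ is an integer. We write $\partial_GS$ for the number of edges of $G$ with exactly one end in $S$.

It is convenient to record an allocation by its deviation from $\frac12$. A \emph{shift} is a vector $p\in\{-1,0,1\}^V$, and it stands for the allocation $x=(\1-p)/2$. It \emph{violates} the edge $uv$ if $p_u+p_v>0$. Let $\cost(p)$ be the number of violated edges, let $\gain(p)=\1^Tp$, and let $\ex(G)=|V|-2\nu(G)$. The half-integrality of \eqref{lp} gives
\begin{equation}\label{eq:opt}
 \opt(G)=\min\{\cost(p)\,:\,\gain(p)\ge\ex(G)\}.
\end{equation}

\subsection{The basic piece}

Both reductions use a graph $Q$ that depends on integers $h\ge2$ and $\ell\ge4$. Put
\[ r=2h(D-1)-2. \]
Take a long even cycle $Z$ whose vertices lie alternately in two classes $X$ and $Y$. Choose the following vertices on $Z$, at pairwise distance at least $\ell$:
\begin{itemize}
\item two vertices $a,b\in Y$;
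\item vertices $u_1,\dots,u_h\in X$ on one arc between $a$ and $b$, and $v_1,\dots,v_h\in X$ on the other;
\item $r$ vertices of $Y$, which we call \emph{marked}, and one more vertex $z$.
\end{itemize}
Add the edge $ab$. For each $i$, add a path $u_iu_i'v_i'v_i$ through two new vertices $u_i',v_i'\in Y$. We call a copy of the resulting graph $Q$ a \emph{piece}.

The class $X$ is independent, $Y$ spans $h+1$ edges, and $|Y|-|X|=2h$. So the shift that is $1$ on $Y$ and $-1$ on $X$ has gain $2h$ and cost $h+1$. Also, $Q$ has a perfect matching, and every cycle of $Q$ has length at least $\ell$.

The \emph{target degree} of a vertex is $D-1$ if it is marked and $D$ otherwise. A vertex has one free \emph{slot} for each edge that it lacks to reach its target degree. In $Q$, the number of slots in $Y$ minus the number in $X$ is $2hD-r-2(h+1)=0$.

The next lemma shows that a cheap shift can affect only a few pieces.

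\begin{lemma}\label{lem:few}
Suppose that $G$ has a spanning subgraph that is a disjoint union of pieces and of a (possibly empty) graph with a fractional perfect matching. If $\gain(p)\ge0$, then the support of $p$ meets at most $3\cost(p)$ pieces.
\end{lemma}
\begin{proof}
Every edge of $Q$ lies in a perfect matching. For the edges of $Z$ and the edges $u_i'v_i'$ this is clear. For each $i$, another perfect matching consists of $ab$, $u_iu_i'$, $v_iv_i'$, the edges $u_j'v_j'$ with $j\ne i$, and perfect matchings of the four paths of $Z-\{a,u_i,b,v_i\}$. These paths have an even number of vertices, because $a,u_i,b,v_i$ alternate between the two classes.

Suppose that $p$ violates no edge of a piece and has non-negative gain on it. Summing over the perfect matchings shows that $p_u+p_v=0$ on every edge of the piece. Since $Q$ is connected and not bipartite, $p$ vanishes on the piece. So a piece that meets the support and has no violated edge contributes at most $-1$ to the gain.

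On a subgraph with a fractional perfect matching $y$, the gain is $\sum_{uv}y_{uv}(p_u+p_v)$, which is at most twice the number of violated edges of that subgraph. Since the total gain is non-negative, at most $2\cost(p)$ pieces contribute a negative amount. At most $\cost(p)$ pieces contain a violated edge, and the lemma follows. \qed
\end{proof}

\subsection{The optimal bound via small set expansion}\label{sec:sse}

SSEH~\cite{RS10,RST12} states that for every $\eta>0$ there is $\delta>0$ for which the following problem is NP-hard. The input is a regular graph $\Gamma$ on $n$ vertices, where $k=\delta n$ is an integer. With $P$ denoting the random walk matrix of $\Gamma$, one must distinguish two cases:
\begin{description}
\item[Yes:] some set $S$ of $k$ vertices has $\1_S^TP\1_S\ge(1-\eta)k$;
\item[No:] every set $S$ of $k$ vertices has $\1_S^TP\1_S\le\eta k$.
\end{description}

We first turn this into a statement about graphs of bounded degree. The \emph{graph of} permutations $\pi_1,\dots,\pi_\Delta$ of a set $W$ is the multigraph on $W$ with one edge from $w$ to $\pi_i(w)$ for each $i$ and $w$. We treat it as undirected, and we count loops and pairs of parallel edges as cycles. For a multigraph $F$, let $\cyc(F)$ be the least number of edges whose deletion leaves a forest. We say that a multigraph $\Sigma$ is \emph{$(K,s)$-thin} if $\cyc(\Sigma[U])\le s$ whenever $|U|\le Ks$.

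\begin{lemma}\label{lem:thin}
For all positive integers $\Delta$ and $K$ there is $\eta>0$ such that the following holds for every fixed $\delta>0$. A randomized polynomial-time algorithm turns an instance of the problem above into an integer $s\ge1$ and $\Delta$ permutations with graph $\Sigma$ such that
\begin{enumerate}[(a)]
\item in the Yes case, some set $U$ has $|U|=s$ and $\partial_\Sigma U\le s$;
\item in the No case, $\Sigma$ is $(K,s)$-thin with probability at least $2/3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c=2\ee^2\Delta$, and choose $\eta\le1/(2\Delta)$ with $9\ee cK^2\eta\le(16c)^{-2K}$. Choose an integer $L\ge K$ with $(\ee L/(K\delta))^{1/L}\le2$. Let $m$ be the least multiple of the degree of $\Gamma$ with $m\ge40c^L/\delta$. We may assume $k\ge2$.

Put $W=V(\Gamma)\times[m]$ and $s=km=\delta|W|$, and call the sets $\{u\}\times[m]$ \emph{clouds}. As $P$ is doubly stochastic, there is a permutation $\pi_0$ of $W$ that sends exactly $mP_{uv}$ points of cloud $u$ to cloud $v$, for all $u,v$. Let $\pi_i=\sigma_i\pi_0\sigma_i'$, where the $\sigma_i$ and $\sigma_i'$ are independent uniformly random permutations that map each cloud to itself.

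In the Yes case, take $U=S\times[m]$. Each $\pi_i$ sends at most $\eta s$ points out of $U$ and equally many into $U$. So $\partial_\Sigma U\le2\Delta\eta s\le s$, which proves (a).

For (b), describe a possible edge by a triple $(i,w,w')$, meaning that $\pi_i(w)=w'$. Give it the \emph{weight} $\ee^2P_{uv}/m$, where $u$ and $v$ are the clouds of $w$ and $w'$. The weight of a set of triples is the product of their weights. We need two estimates.

First, the probability that all triples of a given set occur is at most the weight of the set. By independence it suffices to consider $j$ triples with the same index $i$, and we may assume that they form a partial injection. There are at most $\prod mP_{uv}$ choices for the points $\sigma_i'(w)$ that are compatible with these triples. Each choice prescribes $j$ values of $\sigma_i'$ and $j$ values of $\sigma_i$. Since $m(m-1)\cdots(m-g+1)\ge(m/\ee)^g$ for all $g\le m$, this has probability at most $(\ee/m)^{2j}$, as required.

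Second, in the No case,
\begin{equation}\label{eq:form}
 f^TPf\le9K^2\eta k\qquad\text{for all $f\in[0,1]^n$ with $\1^Tf\le Kk$.}
\end{equation}
Indeed, over pairs of such vectors, the bilinear form $f^TPf'$ is maximized by indicator vectors of two sets of size at most $Kk$. Split each of them into at most $3K$ parts of size at most $k/2$. Any two parts lie in a common set of size $k$, so they contribute at most $\eta k$.

By the first estimate, the expected number of cycles of length $j$ in $\Sigma$ is at most $c^j\operatorname{tr}(P^j)\le c^jn$. The expected number of cycles of length at most $L$ is therefore at most $2c^Ln\le s/20$. With probability at least $9/10$ there are at most $s/2$ of them.

Suppose that this holds and that $\cyc(\Sigma[U])>s$ for some $U$ with $|U|\le Ks$. The components of $\Sigma[U]$ with at most $L$ vertices contribute at most $s/2$ to $\cyc(\Sigma[U])$. Hence the larger components contain
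\begin{enumerate}[(i)]
\item a forest with at most $Ks$ vertices and at most $Ks/L$ trees, and
\item $j=\lceil s/2\rceil$ further edges with both ends in this forest.
\end{enumerate}
We bound the total weight of all sets of triples of this form.

For (i), choose a root in each tree. The number of possible sets of roots is at most
\[ \sum_{i\le Ks/L}\binom{|W|}{i}\le\Bigl(\frac{\ee L}{K\delta}\Bigr)^{Ks/L}\le2^{Ks}. \]
There are at most $4^{Ks}$ ordered rooted forests with at most $Ks$ vertices. Given the roots and the shape, place the other vertices one by one, each after its parent. The choice of the index, the direction and the new point contributes a total weight of at most $2\Delta\ee^2=c$ per vertex. So the forests have total weight at most $(8c)^{Ks}$.

For (ii), fix the forest and let $f_u$ be the fraction of cloud $u$ that it occupies. By \eqref{eq:form}, the weights of the triples with both ends in the forest sum to $\Delta\ee^2m\,f^TPf\le\frac92cK^2\eta s$. The sets of $j$ such triples thus have total weight at most
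\[ \frac{1}{j!}\Bigl(\frac92cK^2\eta s\Bigr)^j\le(9\ee cK^2\eta)^j\le(16c)^{-Ks}. \]
Therefore (i) and (ii) occur together with probability at most $2^{-Ks}$. Since $s\ge40$, this proves (b). \qed
\end{proof}

We also need thin graphs that do not depend on the instance. They will be used to create the gap between $\nu_f$ and $\nu$.

\begin{lemma}\label{lem:girth}
Fix $\Delta$ and $K$. Given $s$, we can construct, in time polynomial in $s$, $\Delta$ permutations with graph $\Sigma'$ such that every disjoint union of copies of $\Sigma'$ is $(K,s)$-thin.
\end{lemma}
\begin{proof}
Let $\theta=1/(2\Delta K)$ and $\rho=\lceil\log(Ks)/\log(1+\theta)\rceil=O(\log s)$. Following Margulis~\cite{Ma82}, fix $\Delta$ matrices that freely generate a subgroup of $SL_2(\mathbb Z)$. A non-empty reduced word of length at most $2\rho+1$ in these matrices is different from the identity and has entries of size $2^{O(\rho)}$. It therefore remains different from the identity modulo a suitable $M=2^{O(\rho)}$. Let the matrices act on $SL_2(\mathbb Z/M\mathbb Z)$ by left multiplication. The resulting graph $\Sigma'$ has degree $2\Delta$ and girth greater than $2\rho+1$.

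Consider a subgraph with at most $Ks$ vertices of a disjoint union of copies of $\Sigma'$. Let $N_j$ be the ball of radius $j$ around one of its vertices. By the choice of $\rho$, some $j\le\rho$ has $|N_{j+1}|\le(1+\theta)|N_j|$. The set $N_j$ induces a tree, and at most $2\Delta\theta|N_j|=|N_j|/K$ edges leave it. Delete these edges and repeat on the remaining vertices. In total we delete at most $s$ edges, and we are left with a forest. \qed
\end{proof}

Next we fill the slots of $Q$. Pair each slot in $X$ with a slot in $Y$, and add an edge, called a \emph{link}, for each pair. Call the marked vertices and $z$ \emph{special}.

\begin{lemma}\label{lem:template}
For every $h\ge2$ we can choose $\ell\ge2h(h+2)$ and the links so that the resulting graph $T$ has girth greater than $4h+4$, and any two special vertices are at distance greater than $4h+2$.
\end{lemma}
\begin{proof}
Let $T^+$ arise from $T$ by adding a vertex adjacent to all special vertices. It suffices to make the girth of $T^+$ exceed $g_0=4h+4$. Choose the links to maximize the girth $g$ of $T^+$ and, subject to this, to minimize the number of cycles of length $g$. Suppose that $g\le g_0$.

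For $\ell>g_0$, every cycle of length $g$ contains a link; let $xy$ be a link on such a cycle. The degrees in $T^+$ are bounded independently of $\ell$, while the number of links grows with $\ell$. So for large $\ell$ there is a link $x'y'$ at distance greater than $g_0$ from $xy$. Replace these two links by $xy'$ and $x'y$.

A new cycle of length at most $g$ cannot contain a path of old edges from $\{x,y\}$ to $\{x',y'\}$. It must therefore consist of both new links, a path from $x$ to $y$, and a path from $x'$ to $y'$. Each of these paths forms a cycle with one of the removed links, so the new cycle has length at least $2g$, which is impossible. We have thus destroyed a cycle of length $g$ and created none of length at most $g$, a contradiction. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:sse}]
Fix a large $h$. Let $T$ be as in Lemma~\ref{lem:template}, with links $x_1y_1,\dots,x_\Delta y_\Delta$, and put $K=6Dh$. Apply Lemma~\ref{lem:thin}, with the $\delta$ that SSEH provides for its $\eta$, to obtain $s$ and $\Sigma$. Let $\Sigma'$ be as in Lemma~\ref{lem:girth}, and put $t=2hs$. Let $\Sigma^*$ be the disjoint union of $\Sigma$ and $t$ copies of $\Sigma'$. It is again the graph of $\Delta$ permutations $\pi_1,\dots,\pi_\Delta$.

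\medskip\noindent{\bf Construction.}
Take a piece $Q_w$ for each vertex $w$ of $\Sigma^*$. For all $i$ and $w$, join $x_i$ in $Q_w$ to $y_i$ in $Q_{\pi_i(w)}$. Call this graph $\hat G$. For each of the $t$ copies of $\Sigma'$, delete the vertex $z$ from one of its pieces, and call the result $G$.

The part of $G$ that belongs to $\Sigma$ has a perfect matching. Each of the other $t$ parts has odd order and a matching that misses just one vertex. Hence $\ex(G)=t$.

The natural map from $\hat G$ to $T$ is a bijection on the edges at each vertex, so it sends paths and cycles to non-backtracking walks. Consequently $\hat G$ has girth greater than $4h+4$, and distinct copies of special vertices are at distance greater than $4h+2$. It follows that $G$ is simple and that all its degrees are $D$ or $D-1$. The vertices of degree $D-1$ are the marked vertices and the neighbours of deleted vertices, and any two of them are at distance greater than $4h$ in $G$.

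\medskip\noindent{\bf Yes case.}
Let $U$ be as in Lemma~\ref{lem:thin}(a). Set $p=1$ on $Y$ and $p=-1$ on $X$ in the pieces $Q_w$ with $w\in U$, and $p=0$ elsewhere. This shift has gain $t$. It violates $h+1$ edges in each of these pieces, and at most $\partial_\Sigma U$ other edges. By \eqref{eq:opt},
\begin{equation}\label{eq:yes}
 \opt(G)\le(h+2)s.
\end{equation}

\noindent{\bf No case.}
Assume that $\Sigma$ is $(K,s)$-thin. We show that
\begin{equation}\label{eq:no}
 \opt(G)\ge(2h(D-1)-4)\,s.
\end{equation}
Let $p$ be a shift with $\gain(p)\ge t$. We may assume that $\cost(p)\le Dt$. Let $A$ and $C$ be the sets on which $p$ equals $1$ and $-1$, and let $S=A\cup C$.

Extend $p$ to $\hat G$ by the value $-1$ on the $t$ deleted vertices. The cost is unchanged, and the gain remains non-negative. By Lemma~\ref{lem:few}, the set $U$ of all $w$ such that $Q_w$ meets $S$ has size at most $3Dt=Ks$. Applying thinness to $\Sigma$ and to the union of the copies of $\Sigma'$ gives $\cyc(\Sigma^*[U])\le2s$.

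We can make $G[S]$ acyclic by making it acyclic inside each piece and deleting the edges that correspond to $2s$ suitable edges of $\Sigma^*[U]$. We have $\cyc(Q)=h+2$, and a piece needs no deletion unless it contains at least $\ell$ vertices of $S$. Thus
\[ \cyc(G[S])\le\frac{h+2}{\ell}|S|+2s\le\frac{|S|}{2h}+2s. \]
Let $\mu$ be the number of vertices in $S$ that have degree $D-1$ in $G$, and let $q$ be the number of components of $G[S]$. If a component contains two or more such vertices, then the balls of radius $2h$ around them in $G[S]$ are disjoint and have more than $2h$ vertices each. So $\mu\le q+|S|/(2h)$. Since $|E(G[S])|=|S|-q+\cyc(G[S])$, we obtain
\[ |E(G[S])|+\mu\le\Bigl(1+\frac1h\Bigr)|S|+2s. \]
The violated edges are those that meet $A$ and do not meet $C$. Therefore
\begin{align*}
 \cost(p)&\ge\sum_{v\in A}\deg_G(v)-|E(G[S])|\ \ge\ D|A|-\mu-|E(G[S])|\\
 &\ge\Bigl(D-1-\frac1h\Bigr)|A|-\Bigl(1+\frac1h\Bigr)|C|-2s\ \ge\ \Bigl(D-1-\frac1h\Bigr)t-2s.
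\end{align*}
The last step uses $|A|-|C|\ge t$ and $D-1-1/h\ge1+1/h$. As $t=2hs$, this proves \eqref{eq:no}.

The ratio of the bounds in \eqref{eq:no} and \eqref{eq:yes} tends to $2D-2=4\omega-2$ as $h$ grows. For large $h$, a $(4\omega-2-\eps)$-approximation thus decides an NP-hard problem with bounded error. \qed
\end{proof}

Every component of the graph $G$ above has a vertex of degree $D-1$, so $G$ is $(D-1)$-degenerate. Under the same assumptions, the ratio $2d$ for $d$-degenerate graphs is therefore optimal for every $d\ge2$.

\subsection{A linear bound via sparsest cut}\label{sec:np}

We first make the sparse side of the cut small by taking a Cartesian power, as in \cite{Bo26}. The lower bound on cuts in a power is known; see \cite{Bo04}.

\begin{lemma}\label{lem:power}
For every positive integer $K$ there is $\kappa$ such that an instance of $\kappa$-gap sparsest cut can be turned, in polynomial time, into a loopless multigraph $\Gamma$ on $N$ vertices and an integer $\lambda\ge1$ (in unary) with the following properties.
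\begin{enumerate}[(a)]
\item If $\Phi\le\phi$, then some non-empty $U$ with $|U|\le N/(2K)$ has $\partial_\Gamma U\le\lambda|U|$.
\item If $\Phi\ge\kappa\phi$, then every $U$ with $|U|\le N/2$ has $\partial_\Gamma U\ge K\lambda|U|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $j$ with $2^j\ge2K$, and let $\kappa=4jK$. Scale the capacities so that $\phi=1$, truncate them at $\kappa n^2$, round them up, and read them as edge multiplicities. Call this multigraph $\Gamma_0$. In case (a), some non-empty $S$ with $|S|\le n/2$ has $\partial_{\Gamma_0}S\le2n|S|$. In case (b), every $S$ has $\partial_{\Gamma_0}S\ge\kappa|S|(n-|S|)$.

Let $\Gamma$ have vertex set $V(\Gamma_0)^j$, with a copy of $\Gamma_0$ on every axis-parallel line. Then $N=n^j$, and we put $\lambda=2jn$. In case (a), the set $U=S^j$ has $|U|\le N/2^j$ and $\partial_\Gamma U=j|S|^{j-1}\partial_{\Gamma_0}S\le\lambda|U|$.

In case (b), we use the Efron--Stein inequality: the variance of a function of independent variables is at most the sum of its expected variances in the single variables. Applied to the indicator of $U$, it gives
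\[ \frac{|U|(N-|U|)}{N^2}\le\frac1{n^{j-1}}\sum_{\text{lines }I}\frac{|U\cap I|\,(n-|U\cap I|)}{n^2}\le\frac{\partial_\Gamma U}{\kappa nN}. \]
For $|U|\le N/2$ it follows that $\partial_\Gamma U\ge\kappa n|U|/2=K\lambda|U|$. \qed
\end{proof}

Fix $h\ge2$, put $\ell=4$ and $K=6Dh$, and let $\Gamma$ and $\lambda$ be as in Lemma~\ref{lem:power}. We build a graph $G_0$ with one \emph{cluster} for each vertex of $\Gamma$.

The cluster of $u$ contains $\lambda$ pieces and a \emph{wall} of order $k=r\lambda+\deg_\Gamma(u)$. The wall has vertices $x_{ij}\in X$ and $y_{ij}\in Y$ for $i,j\in[k]$. It is the union of the \emph{rows} $x_{i1}y_{i1}\cdots x_{ik}y_{ik}$ and the \emph{columns} $x_{1j}y_{1j}\cdots x_{kj}y_{kj}$, each of which is a path. Its degrees are at most $3$, and the ends of the columns have degree at most $2$. The edges $x_{ij}y_{ij}$ form a perfect matching. Assign one column to each marked vertex of the cluster and one to each edge of $\Gamma$ at $u$. Then add edges as follows.
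\begin{enumerate}[1.]
\item For each marked vertex $y$, join the $Y$-end of its column to a neighbour of $y$ on the cycle $Z$. From now on, we regard this column as extended by two edges, so that it ends at $y$.
\item For each edge of $\Gamma$, join the $X$-end of each of its two columns to the $Y$-end of the other.
\item Each cluster still has equally many free slots in $X$ and in $Y$. Pair them up. For each pair, at $x\in X$ and $y\in Y$, add to the cluster a new copy of $K_{D,D}$ minus an edge $x'y'$, with sides in $X$ and $Y$, and add the edges $xy'$ and $x'y$.
\end{enumerate}
The graph $G_0$ is simple, and every vertex has its target degree. The pieces, the walls and the graphs added in Step~3 partition its vertices, and each of them has a perfect matching.

For $U\subseteq V(\Gamma)$, let $p^U$ be the shift that is $1$ on $Y$ and $-1$ on $X$ in the clusters of $U$, and $0$ elsewhere. If $U$ is as in Lemma~\ref{lem:power}(a) and $s=|U|$, then
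\begin{equation}\label{eq:pU}
 \gain(p^U)=2h\lambda s,\qquad\cost(p^U)=(h+1)\lambda s+\partial_\Gamma U\le(h+2)\lambda s.
\end{equation}

\begin{lemma}\label{lem:sound}
Suppose that case (b) of Lemma~\ref{lem:power} holds. Let $1\le s\le N/(2K)$ and $t=2h\lambda s$. Let $G$ be the disjoint union of $G_0$ and a (possibly empty) $D$-regular graph. Then every shift $p$ of $G$ with $\gain(p)\ge t$ has $\cost(p)\ge Dt/2$.
\end{lemma}
\begin{proof}
Suppose that $\cost(p)<Dt/2$. Let $S$ be the support of $p$, and let $\mu$ be the number of marked vertices in $S$. Call an edge \emph{cut} if it has exactly one end in $S$. The sum $p_u+p_v$ is at most $2$ on a violated edge and at most $0$ on any other edge, and on a cut edge both bounds improve by $1$. Hence
\[ Dt\le D\gain(p)=\sum_{uv\in E}(p_u+p_v)+\sum_{v\text{ marked}}p_v\le2\cost(p)-\partial_GS+\mu, \]
and so $\partial_GS<\mu$. A regular graph has a fractional perfect matching, so Lemma~\ref{lem:few} applies and gives $\mu\le3r\cost(p)\le3rDt/2$.

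Let $U$ be the set of those $u$ whose wall has a row contained in $S$. Call a column of cluster $u$ \emph{bad} if $u\in U$ and the column has a vertex outside $S$, or if $u\notin U$ and the column has a vertex in $S$. Each cluster contains at least as many cut edges as bad columns. Indeed, if $u\in U$, or if $u\notin U$ and some row avoids $S$, then every bad column contains a cut edge, since it meets every row; and the columns are disjoint. In the remaining case each of the $k$ disjoint rows contains a cut edge, and there are only $k$ columns.

Let $\beta$ be the total number of bad columns assigned to marked vertices. For an edge of $\Gamma$ that leaves $U$, either one of its columns is bad or the edges added for it in Step~2 are cut. Therefore
\[ \partial_GS\ge\beta+\partial_\Gamma U. \]
By the definition of bad columns, $\mu$ and $r\lambda|U|$ differ by at most $\beta$. Since $\beta\le\partial_GS<\mu$, we get $r\lambda|U|\le2\mu\le3rDt$, that is, $|U|\le Ks\le N/2$. Lemma~\ref{lem:power}(b) and $K\ge r$ now give $\partial_GS\ge\beta+r\lambda|U|\ge\mu$, a contradiction. \qed
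\end{proof}

\begin{proof}[of Theorem~\ref{thm:np}]
Fix a $D$-regular graph $J$ with $\ex(J)>0$. For even $D$, take $K_{D+1}$. For odd $D$, delete from $K_{D+2}$ the edges of a three-vertex path and of a perfect matching on the other vertices. Then take $D$ copies of the result and join their vertices of degree $D-1$ to one new vertex.

Let $h$ be a large multiple of $\ex(J)$. For each integer $1\le s\le N/(2K)$, put $t=2h\lambda s$, and let $G_s$ be the disjoint union of $G_0$ and $t/\ex(J)$ copies of $J$. Then $G_s$ has maximum degree $D$, and $\ex(G_s)=t$.

If $\Phi\le\phi$, then \eqref{eq:pU} gives $\opt(G_s)\le(h+2)\lambda s$ for some $s$. If $\Phi\ge\kappa\phi$, then Lemma~\ref{lem:sound} gives $\opt(G_s)\ge Dh\lambda s$ for all $s$. Once $Dh/(h+2)>D-\eps$, running a $(D-\eps)$-approximation on every $G_s$ distinguishes the two cases. \qed
\end{proof}

\section{From blocking sets to stabilizers}\label{sec:stab}

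Since $D$ is arbitrary, Theorem~\ref{thm:np} excludes every constant ratio for blocking sets in general graphs. The same graph $G_0$ also settles the question for stabilizers.

\begin{theorem}\label{thm:stab}
If smallest stabilizers in unweighted graphs can be approximated within a constant factor in polynomial time, then $\kappa$-gap sparsest cut can be solved in polynomial time for some constant $\kappa$. By \cite{OAI26}, this implies $\mathrm{P}=\mathrm{NP}$.
\end{theorem}
\begin{proof}
Take $h=2$ and a large $D$. For each integer $1\le s\le N/(2K)$, put $t=2h\lambda s$. Form $G_s'$ from $G_0$ by adding a set $Y'$ of $Dt$ vertices and a set $X'$ of $Dt+t-1$ vertices, and joining every vertex of $X'$ to all other vertices. The order $n'$ of $G_s'$ is odd.

Suppose that $\Phi\le\phi$, and let $U$ and $s$ be as in \eqref{eq:pU}. Let $F$ be the set of edges of $G_0$ violated by $p^U$, so that $|F|\le(h+2)\lambda s=t$. Extending $p^U$ by $-1$ on $X'$ and $1$ on $Y'$ gives a shift of gain $1$ that violates only $F$. Thus $\nu_f(G_s'-F)\le(n'-1)/2$.

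The graph $G_0-F$ has a matching that misses only the $t$ vertices $u_i',v_i'$ in the clusters of $U$. We can match $X'$ to $Y'$ and to $t-1$ of these vertices. Hence $\nu(G_s'-F)=(n'-1)/2$, and $F$ is a stabilizer.

Now suppose that $\Phi\ge\kappa\phi$, and that some $G_s'$ has a stabilizer $F$ with $|F|<Dt/2$. Then $\nu_f(G_s'-F)\le(n'-1)/2$, so there is a shift $p$ with gain at least $1$ and cost at most $|F|$. Let $A$ and $C$ be the sets on which $p$ equals $1$ and $-1$. Then $|A|>|C|$. The edges from any one vertex of $A$ to $X'\setminus C$ are violated, so $|C|\ge|X'|-1-|F|$. If some vertex of $X'$ were outside $C$, then its edges to $A$ would be violated, and so $|A|\le|F|+1$. Together these bounds would give $|X'|\le2|F|+1\le Dt$, which is false.

Therefore $X'\subseteq C$. The gain on $X'\cup Y'$ is then at most $1-t$, so the gain on $G_0$ is at least $t$. This contradicts Lemma~\ref{lem:sound}. Any approximation ratio below $D/2$ thus distinguishes the two cases. \qed
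\end{proof}

\section{Discussion}

Under SSEH and $\mathrm{NP}\not\subseteq\mathrm{BPP}$, the approximation threshold for blocking sets in $\omega$-sparse graphs is exactly $4\omega-2$ whenever $2\omega\ge3$ is an integer. For other $\omega>3/2$, our results place it between $2\lfloor2\omega\rfloor-2$ and $2\lceil2\omega\rceil-2$, and we do not know its exact value.

We also do not know whether SSEH can be removed from Theorem~\ref{thm:sse}. The difficulty is that once a large region carries the payoffs $0$ and $1$, lowering a single vertex from $1$ to $0$ saves a full unit at the price of only $2\omega$ edges. We use the near-perfect expansion of small sets to show that no such region can be created cheaply.

Two further questions remain. The rounding of \cite{KLS12} applies to an arbitrary bound on $\1^Tx$, whereas Lemma~\ref{lem:reduce} needs this bound to be at least $\nu(G)$; what is the threshold for smaller bounds? Finally, our hard instances are far from planar, which leaves open whether planar graphs admit an approximation scheme.

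\begin{thebibliography}{99}

\bibitem{Aw85}
Awerbuch, B.: Complexity of network synchronization. J. ACM 32, 804--823 (1985)

\bibitem{BBJ23}
Benedek, M., Bir\'o, P., Johnson, M., Paulusma, D., Ye, X.: The complexity of matching games: A survey. arXiv:2202.06898

\bibitem{BKP12}
Bir\'o, P., Kern, W., Paulusma, D.: Computing solutions for matching games. Int. J. Game Theory 41, 75--90 (2012)

\bibitem{BCK15}
Bock, A., Chandrasekaran, K., K\"onemann, J., Peis, B., Sanit\`a, L.: Finding small stabilizers for unstable graphs. Math. Program. 154, 173--196 (2015)

\bibitem{Bo26}
Bonnet, \'E.: Constant-factor hardness of treewidth and related parameters. arXiv:2612.04558 (2026)

\bibitem{Bo04}
Bonsma, P.: Sparsest cuts and concurrent flows in product graphs. Discrete Appl. Math. 136, 173--182 (2004)

\bibitem{ES63}
Erd\H{o}s, P., Sachs, H.: Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl. Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe 12, 251--257 (1963)

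\bibitem{KT08}
Kleinberg, J., Tardos, \'E.: Balanced outcomes in social exchange networks. In: Proc. STOC, pp. 295--304 (2008)

\bibitem{KS20}
Koh, Z.K., Sanit\`a, L.: Stabilizing weighted graphs. arXiv:1709.01982

\bibitem{KLS12}
K\"onemann, J., Larson, K., Steiner, D.: Network bargaining: Using approximate blocking sets to stabilize unstable instances. Theory Comput. Syst. 57, 655--672 (2015). arXiv:1207.6683

\bibitem{KY24}
Kunisky, D., Yu, X.: Computational hardness of detecting graph lifts and certifying lift-monotone properties of random regular graphs. arXiv:2404.17012 (2024)

\bibitem{LT80}
Lipton, R.J., Tarjan, R.E.: Applications of a planar separator theorem. SIAM J. Comput. 9, 615--627 (1980)

\bibitem{Ma82}
Margulis, G.A.: Explicit constructions of graphs without short cycles and low density codes. Combinatorica 2, 71--78 (1982)

\bibitem{Na50}
Nash, J.: The bargaining problem. Econometrica 18, 155--162 (1950)

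\bibitem{NT75}
Nemhauser, G.L., Trotter, L.E.: Vertex packings: Structural properties and algorithms. Math. Program. 8, 232--248 (1975)

\bibitem{OAI26}
OpenAI: Constant-factor hardness of uniform sparsest cut. Preprint, September 24, 2026, \texttt{github.com/openai/math}

\bibitem{RS10}
Raghavendra, P., Steurer, D.: Graph expansion and the Unique Games Conjecture. In: Proc. STOC, pp. 755--764 (2010)

\bibitem{RST12}
Raghavendra, P., Steurer, D., Tulsiani, M.: Reductions between expansion problems. In: Proc. CCC, pp. 64--73 (2012)

\end{thebibliography}

\end{document}
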